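\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}_{n-1}}
\newcommand{\Ha}{\mathcal{H}}

\title{On the best approximation of the classes $W^{r}H^{\omega}$ in $L_{p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be a concave modulus of continuity and let $E_n(W^rH^\omega)_p$ be the best approximation in $L_p$ of the periodic class $W^rH^\omega$ by trigonometric polynomials of degree less than $n$. We prove that
\[
E_n(W^rH^\omega)_p=d_{2n-1}(W^rH^\omega)_p=d_{2n}(W^rH^\omega)_p=\|f_{n,r}\|_p
\]
for all $n\geq1$, $r\geq0$ and $1\leq p\leq\infty$, where $d_k$ is the Kolmogorov width and $f_{n,r}$ is Korneichuk's extremal function. This extends to every $p$ the theorems of Korneichuk, Motornyi and Ruban for $p=1$ and $p=\infty$.
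\end{abstract}

\maketitle

\section{The main result}

This article is concerned with the exact value of
\[
E_n(W^rH^\omega)_p=\sup_{f\in W^rH^\omega}\ \inf_{T\in\T}\|f-T\|_p
\]
and of the Kolmogorov widths
\[
d_k(W^rH^\omega)_p=\inf_{V\subset L_p,\ \dim V\leq k}\ \sup_{f\in W^rH^\omega}\ \inf_{v\in V}\|f-v\|_p .
\]
Here $n\geq1$ and $r\geq0$ are integers, $\|\cdot\|_p$ is the norm of $L_p=L_p(0,2\pi)$, $\T$ is the space of real trigonometric polynomials of degree at most $n-1$, and
\[
W^rH^\omega=\left\{f\in C^r(\R):\ f\text{ is $2\pi$-periodic},\ |f^{(r)}(x)-f^{(r)}(y)|\leq\omega(|x-y|)\right\}.
\]
The function $\omega\not\equiv0$ is a concave modulus of continuity: it is continuous, nondecreasing and concave on $[0,\infty)$, with $\omega(0)=0$.

We write $f_{n,0}$ for the odd function determined by
\[
f_{n,0}(x)=\tfrac12\,\omega(2x)\quad\text{if }0\leq x\leq\frac{\pi}{2n},\qquad f_{n,0}\Big(x+\frac{\pi}{n}\Big)=-f_{n,0}(x),
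\]
and $f_{n,r}$ for its $r$-th periodic primitive of mean zero. Integrals without limits are taken over $[0,2\pi]$.

\begin{theorem}\label{main}
Let $\omega$ be a concave modulus of continuity, $n\geq1$ and $r\geq0$. Then, for every $1\leq p\leq\infty$,
\begin{equation}\label{values}
E_n(W^rH^\omega)_p=d_{2n-1}(W^rH^\omega)_p=d_{2n}(W^rH^\omega)_p=\|f_{n,r}\|_p .
\end{equation}
Moreover, for each $f\in W^rH^\omega$ there is a single polynomial $T\in\T$ such that
\begin{equation}\label{major}
\int N(f-T)\leq\int N(f_{n,r})
\end{equation}
for all even convex functions $N:\R\to\R$.
\end{theorem}

\begin{remark}
(i) When $r=0$ the common value in (\ref{values}) is
\[
\frac12\Big(2n\int_0^{\pi/n}\omega(t)^p\,dt\Big)^{1/p}.
\]
For $\omega(t)=t^\beta$, $0<\beta\leq1$, this equals $\frac12\big(\frac{2\pi}{\beta p+1}\big)^{1/p}\big(\frac\pi n\big)^\beta$.

(ii) For $p=2$ the theorem gives the exact mean square error of the Fourier sums on $W^rH^\omega$. The choice $N(t)=(|t|-c)_+$ in (\ref{major}) shows that $|f-T|$ is weakly majorized by $|f_{n,r}|$ in the sense of Hardy, Littlewood and P\'olya. Hence $\|f-T\|\leq\|f_{n,r}\|$ in every rearrangement invariant Banach function space.

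(iii) The value of $E_n$ for $\omega(t)=t$ and $p=\infty$ is due to Favard \cite{Favard} and Akhiezer-Krein \cite{AK}. Favard's problem of treating other moduli was solved by Korneichuk. He began with $r=0$, $p=\infty$ in \cite{K61}, and obtained $E_n$ for all $r$ and all concave $\omega$, when $p=\infty$ or $p=1$, in \cite{K71}. The widths in these two metrics were found by Korneichuk \cite{K71}, Ruban \cite{Ruban} and Motornyi-Ruban \cite{MR}; see the book \cite{K91} for a full account.

(iv) For $1<p<\infty$ the closest earlier results concern widths. Ligun, Makovoz and Pinkus computed $d_{2n}$ when $\omega(t)=t$ (see \cite{K91}, \cite{Pinkus}). Korneichuk \cite{K81} found exact widths in $L_p$ for some classes defined by the modulus of continuity of the function or of its first derivative. The upper bounds in these works come from splines. As far as we know, for $1<p<\infty$ and general $\omega$ and $r$, neither $E_n$ nor the widths had been determined. Our proof is independent of the results just quoted.

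(v) Several ingredients are borrowed. The functional $\Omega$ of Lemma \ref{wirtinger} is a form of Korneichuk's integral of the $\Sigma$-rearrangement against $\omega'$, and its use through duality is his \cite{K71}. The system (\ref{system}) is an analogue of the nonlinear spectral problem of Buslaev-Tikhomirov \cite{BT}. We integrate it once and describe each solution by its speed at a given height, as is done for first order Wirtinger inequalities by Dacorogna-Gangbo-Sub\'{\i}a \cite{DGS} and Croce-Dacorogna \cite{CD}. Lemma \ref{loops} is in the spirit of the field theory of Weierstrass and Hilbert. Lemma \ref{cross} combines the Sturm-Hurwitz theorem with a formula of Crofton type. Applying Borsuk's theorem to perfect splines is the usual way to bound widths from below \cite{K91}, \cite{Pinkus}.

(vi) Two questions are not addressed here. One is the case of a nonconcave $\omega$. The other is an explicit construction of the polynomial in (\ref{major}), which we obtain by a minimax argument.
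\end{remark}

\section{Proof of the main result}

The theorem will follow from five lemmas. We embed $f_{n,r}$ in a family of similar functions of all periods (Lemma \ref{family}). This family allows us to change the order of differentiation in an integral one step at a time (Lemma \ref{loops}). Going in one direction gives the upper bound (Lemmas \ref{cross} and \ref{wirtinger}). Going in the other gives the lower bound (Lemma \ref{lower}).

Put
\[
m=r+1,\qquad \ell=\frac{\pi}{2n},\qquad \eta(x)=\tfrac12\,\omega(2|x|)\operatorname{sgn}x .
\]
We call $\omega$ \emph{regular} if $\omega\in C^\infty([0,\infty))$, $\omega'>0$, and $\omega(x)\to\infty$, $\omega'(x)\to0$ as $x\to\infty$. We call $N$ \emph{regular} if it is even and $C^\infty$, with $N(0)=0$ and $\inf N''>0$. In the five lemmas both $\omega$ and $N$ are regular, and $N^*$ is the Legendre transform of $N$.

A trigonometric polynomial $U$ is \emph{generic} if it is not constant and $U,U',\dots,U^{(r)}$ have only simple zeros. For any trigonometric polynomial $U$, the polynomial $U+a\cos nx+b\sin nx$ is generic for almost every $(a,b)$. Indeed, a double zero of its $k$-th derivative at $x$ determines $(a,b)$ as a smooth function of $x$.

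We now define the family. Fix $\xi>0$ and call a function of $t$ antiperiodic if it changes sign under $t\mapsto t+2\xi$. Such a function has exactly one antiperiodic primitive. We may therefore define antiperiodic functions $\psi_1,\dots,\psi_m,\phi_m,\dots,\phi_0$, in this order, by
\begin{equation}\label{system}
\begin{aligned}
&\psi_1=-\eta(t)\quad\text{for }|t|\leq\xi, &\qquad&\partial_t\psi_{j+1}=-\psi_j,\\
&\phi_m=N'(\psi_m), &&\partial_t\phi_j=\phi_{j+1}.
\end{aligned}
\end{equation}
We also put $\psi_0=-\partial_t\psi_1$, so that $\psi_0=\eta'(t)$ for $|t|<\xi$. The functions $\phi_j$ and $\psi_j$ are even in $t$ for even $j$ and odd for odd $j$. When $\xi=\ell$ we have $\psi_m=(-1)^mf_{n,r}$.

Writing $t=\xi\theta$, we regard all of them as functions of
\[
(\xi,\theta)\in\Sigma=(0,\infty)\times(\R/4\Z).
\]
The half-lines $\theta\in\Z$ are called \emph{edges}. They divide $\Sigma$ into four closed \emph{strips}, and derivatives on an edge are taken within a strip. In the coordinates $(\xi,\theta)$ let
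\[
D=\partial_\xi,\qquad X=\xi^{-1}\partial_\theta,\qquad c_j(\theta)=\cos\frac{\pi(\theta+j)}{2}.
\]
Thus $X$ is differentiation in $t$ at fixed $\xi$, and $D-\theta X$ is differentiation in $\xi$ at fixed $t$. In a given strip, the edge on which $c_j=0$ is called the \emph{zero edge} of $\phi_j$ and $\psi_j$, and the other one their \emph{top edge}. Finally, for $0\leq k\leq m-1$, we introduce
\[
\alpha_k=\sum_{j=k}^{m-1}\psi_{j+1}\,d\phi_j,\qquad
\Ha_k=N(\psi_m)+\sum_{j=k+1}^{m-1}\phi_j\psi_j,
\]
\[
\rho_k=\sum_{j=k}^{m-1}\left(\phi_{j+1}D\psi_{j+1}+\psi_jD\phi_j\right),
\]
and we set $\alpha_m=0$.

\begin{lemma}\label{family}
Let $y$ be one of $\phi_0,\dots,\phi_m,\psi_1,\dots,\psi_m$ and let $j$ be its index.

(i) The function $y$ is continuous on $\Sigma$. On each strip it is $C^\infty$ up to the edges and up to $\xi=0$, where it vanishes. At every point of $\Sigma$, both $y$ and $Dy$ have the sign (positive, negative or zero) of $c_j(\theta)$. If $c_j(\theta)\neq0$, then $|y|\to\infty$ as $\xi\to\infty$.

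(ii) In each strip and for $u>0$, the level set $\{|y|=u\}$ is a smooth graph $\xi=\xi(\theta)$ starting on the top edge. Along it $\xi$ increases strictly to $\infty$ and, if $y\neq\phi_m$, $|Xy|$ is nondecreasing. If $y$ is neither $\phi_m$ nor $\psi_1$, then $(y,Xy)$ is a homeomorphism of $\Sigma$ onto $\R^2\setminus\{0\}$, and maps each strip diffeomorphically onto a closed quadrant minus the origin.

(iii) Let $0\leq k\leq m-1$. The form $\alpha_k$ vanishes along the edges, $\rho_k\geq0$, and for every tangent vector $Y$
\begin{equation}\label{identity}
d\alpha_k(Y,X)=\rho_k\,Y\xi=Y\Ha_k+\psi_k\,Y\phi_k .
\end{equation}
If $k\geq1$, the last expression equals $Y\Ha_{k-1}-\phi_k\,Y\psi_k$.

(iv) The function $e(\xi)=\Ha_0(\xi,1)$ satisfies $e(0)=0$, $e'\geq0$ and
\begin{equation}\label{energy}
\int_0^\ell(2\pi-4n\xi)\,e'(\xi)\,d\xi=\int N(f_{n,r}).
\end{equation}
\end{lemma}

\begin{proof}
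By parity and antiperiodicity it is enough to work in the strip $0\leq\theta\leq1$.

\textit{Step 1 (Signs).} Assertion (i) holds for $\psi_1=-\eta(\xi\theta)$. It passes from $\psi_m$ to $\phi_m$ because $N'$ is odd and $\inf N''>0$. Every other function $\tilde y$ in (\ref{system}) is obtained from its predecessor $y$ by
\[
\tilde y(\xi,\theta)=\pm\,\xi\int_{\theta_0}^{\theta}y(\xi,\theta')\,d\theta',
\]
where $\theta_0\in\{0,1\}$ is the zero edge of $\tilde y$. Up to positive factors the $c_j$ satisfy the same relations, since $c_j'=\frac\pi2c_{j+1}$ and $c_{j+1}'=-\frac\pi2c_j$. So (i) follows by induction.

\textit{Step 2 (Phase planes).} Inside the strip $Xy\neq0$. Thus $|y|$ decreases strictly as $\theta$ moves from the top edge to the zero edge, while it increases strictly from $0$ to $\infty$ in $\xi$. This gives the description of the level curves. For $y=\psi_1$ these are the curves $t=\mathrm{const}$, and $|X\psi_1|=\eta'(t)$ is constant on each of them.

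Let $y\neq\phi_m,\psi_1$. Up to sign, $Xy$ is again one of our functions, with the top and zero edges exchanged. Hence $|Xy|$ increases strictly from $0$ to $\infty$ along each level curve of $y$, and also along the zero edge of $y$. It follows that $(y,Xy)$ is a bijection of the strip onto a closed quadrant minus the origin. It is proper, because $|y|+|Xy|$ tends to $0$ as $\xi\to0$ and to $\infty$ as $\xi\to\infty$, uniformly in $\theta$.

Up to a nonzero factor its Jacobian is
\[
Xy\;D(Xy)+(-X^2y)\,Dy .
\]
The first term is positive where $c_{j+1}\neq0$ and vanishes elsewhere. The function $X^2y$ is $\phi_{j+2}$, $\psi_{j-2}$ or $-N''(\psi_m)\psi_{m-1}$, so the second term is positive where $c_j\neq0$ and vanishes elsewhere. The Jacobian therefore never vanishes, and (ii) is proved.

\textit{Step 3 (The forms).} On an edge, for each $j$, either $\phi_j$ or $\psi_{j+1}$ is identically zero. Hence $\alpha_k$ vanishes along it. Each term of $\rho_k$ is nonnegative by (i) and the formula for $\psi_0$. From (\ref{system}),
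\[
d\alpha_k(Y,X)=\sum_{j=k}^{m-1}\left(\phi_{j+1}Y\psi_{j+1}+\psi_jY\phi_j\right)=Y\Ha_k+\psi_kY\phi_k .
\]
The left hand side equals $\rho_k$ for $Y=D$ and $0$ for $Y=X$, so it equals $\rho_kY\xi$. The last assertion of (iii) follows from $\Ha_{k-1}=\Ha_k+\phi_k\psi_k$.

\textit{Step 4 (The function $e$).} Clearly $e(0)=0$. Taking $Y=D$ and $\theta=1$ in (\ref{identity}) gives $e'=\rho_0(\xi,1)\geq0$. Let $K(\xi)=\int_0^\xi N(\psi_m)\,dt$, and let a dot denote differentiation in $\xi$ at fixed $t$. Since $\dot\psi_1=0$,
\[
N'(\psi_m)\dot\psi_m=\partial_t\sum_{j=1}^{m-1}\phi_j\dot\psi_{j+1}.
\]
Now $\dot\psi_{j+1}=D\psi_{j+1}+\theta\psi_j$, and $\phi_jD\psi_{j+1}=0$ on both edges. Consequently
\[
K'(\xi)=\Big[N(\psi_m)+\sum_{j=1}^{m-1}\phi_j\psi_j\Big]_{\theta=1}=e(\xi).
\]
After an integration by parts, the left hand side of (\ref{energy}) becomes $4n\int_0^\ell e=4nK(\ell)$. This is the right hand side.
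\end{proof}

By a \emph{loop} we mean a continuous $2\pi$-periodic map $z:\R\to\Sigma$ with the following property. There are points $x_0<\dots<x_J=x_0+2\pi$ such that $z$ is $C^1$ on each $[x_i,x_{i+1}]$ and maps $(x_i,x_{i+1})$ into the interior of a strip. For a loop $z$ put
\begin{align*}
A_k(z)&=\int\left[\alpha_k(z')-\Ha_k(z)\right]dx, &&0\leq k\leq m-1,\\
B_k(z)&=\int\left[\alpha_k(z')-\Ha_{k-1}(z)\right]dx, &&1\leq k\leq m.
\end{align*}

In the next lemma $(y,\Ha,\mathcal A)$ stands either for $(\phi_k,\Ha_k,A_k)$ with $0\leq k\leq m-1$, or for $(\psi_k,\Ha_{k-1},B_k)$ with $1\leq k\leq m-1$. For $u>0$ define $\xi_u$ by $\max_\theta y(\xi_u,\theta)=u$. The functions $\Ha$, $\rho=\rho_k$ and $s=|Xy|$ are invariant under $\theta\mapsto-\theta$ and $\theta\mapsto\theta+2$. They can therefore be expressed through $\xi$ and $u=|y|$, and we then write $\Ha[\xi,u]$, $\rho[\xi,u]$, $s[\xi,u]$.

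\begin{lemma}\label{loops}
For $u>0$ and $v\geq0$ let
\begin{equation}\label{lagr}
\Lambda(u,v)=-\Ha[\xi_u,u]+\int_{\xi_u}^\infty\Big(\frac{v}{s[\xi,u]}-1\Big)_+\rho[\xi,u]\,d\xi\in(-\infty,\infty].
\end{equation}
If $z$ is a loop and $w=y\circ z$, then
\[
\mathcal A(z)\leq\int\Lambda(|w|,|w'|)\,dx .
\]
Equality holds if $w'=(Xy)\circ z$.
\end{lemma}

\begin{proof}
\textit{Step 1 (Normal form of $\alpha_k$).} On a strip with the zero edge of $y$ removed, $(y,\theta)$ are smooth coordinates, since $Dy\neq0$. Let $S(\zeta)$ be the integral of $\alpha_k$ along the level curve of $y$, from the top edge to the point $\zeta$. Then $S$ is smooth and
\[
\alpha_k=dS+P\,dy
\]
for a smooth function $P$. Along the top edge $S$ and $\alpha_k$ vanish and $dy$ does not, so $P=0$ there.

Let $Y$ be tangent to a level curve. From $d\alpha_k=dP\wedge dy$ and Lemma \ref{family} (iii) we get
\[
(YP)(Xy)=\rho\,Y\xi=Y\Ha .
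\]
Let $\sigma$ be the sign of $Xy$ inside the strip. Integrating along the level curve $|y|=u$, we find
\begin{equation}\label{PH}
P=\sigma\int_{\xi_u}^{\xi}\frac{\rho[\xi',u]}{s[\xi',u]}\,d\xi',\qquad
\Ha=\Ha[\xi_u,u]+\int_{\xi_u}^{\xi}\rho[\xi',u]\,d\xi' .
\end{equation}

\textit{Step 2 (Continuity of $S$).} We claim that $S(\zeta)\to0$ when $\zeta$ tends to a point of the zero edge. Apply Stokes' formula, in the coordinates $(\xi,\theta)$, to the part $G$ of the strip on which $\xi\leq\xi(\zeta)$ and $|y|\leq|y(\zeta)|$. Recall that $\alpha_k$ is smooth up to $\xi=0$.

The boundary of $G$ consists of the arc defining $S(\zeta)$, the segment $\xi=\xi(\zeta)$ joining $\zeta$ to the zero edge, and pieces of the edges and of $\{\xi=0\}$. Along these last pieces $\alpha_k$ vanishes. The length of the segment and the area of $G$ both tend to $0$, which proves the claim. Thus $S$, set equal to $0$ on all the edges, is continuous on $\Sigma$.

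\textit{Step 3 (Conclusion).} On each interval $(x_i,x_{i+1})$, with $u=|w(x)|$, formula (\ref{PH}) gives
\[
\alpha_k(z')-\Ha(z)-(S\circ z)'=-\Ha[\xi_u,u]+\int_{\xi_u}^{\xi(z)}\Big(\frac{\sigma w'}{s[\xi,u]}-1\Big)\rho[\xi,u]\,d\xi .
\]
Since $\rho\geq0$, the right hand side is at most $\Lambda(|w|,|w'|)$. If $w'=(Xy)\circ z$, then $\sigma w'=s[\xi(z),u]$. In that case equality holds, because $s[\cdot,u]$ is nondecreasing.

Integrate over $[x_i+\varepsilon,x_{i+1}-\varepsilon]$, sum over $i$ and let $\varepsilon\to0$. The contribution of $S\circ z$ tends to $0$, by continuity and periodicity. Since $\Lambda(|w|,|w'|)$ is bounded from below, the lemma follows by monotone convergence.
\end{proof}

In the next two lemmas $s$, $\xi_u$ and $\Lambda$ refer to $y=\phi_0$. Let $M(\xi)=\phi_0(\xi,0)$ and
\[
\chi_\xi(u,v)=\begin{cases}\max\left\{1,\ v/s[\xi,u]\right\}&\text{if }0\leq u<M(\xi),\\ 0&\text{if }u\geq M(\xi).\end{cases}
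\]

\begin{lemma}\label{cross}
Let $U\not\equiv0$ be a trigonometric polynomial orthogonal to $\T$. Then, for every $\xi>0$,
\[
\int\chi_\xi(|U|,|U'|)\,dx\geq\min\{2\pi,\,4n\xi\}.
\]
\end{lemma}

\begin{proof}
Let $w(x)$ be the value of $\phi_0$ at the point $(\xi,\theta)=(\xi,x/\ell)$. Since $w(x+\pi/n)=-w(x)$, all translates of $w$ are orthogonal to $\T$. By the Sturm-Hurwitz theorem, a continuous $2\pi$-periodic function orthogonal to $\T$ has at least $2n$ zeros in $[0,2\pi)$. So, for every $a\in\R/4\ell\Z$, the equation
\begin{equation}\label{meet}
U(x)=w(x+a)
\end{equation}
has at least $2n$ solutions in $[0,2\pi)$. Only finitely many points of $[0,2\pi)$ satisfy $|U|=M(\xi)$. Hence, for all but finitely many $a$, all these solutions lie in
\[
O=\{x\in[0,2\pi):|U(x)|<M(\xi)\}.
\]

The function $w$ is even and $C^1$. It decreases from $M(\xi)$ to $-M(\xi)$ on $[0,2\ell]$, with $w'<0$ in the interior. Define $\tau:O\to(0,2\ell)$ by $w(\tau(x))=U(x)$. Then $\tau$ is $C^1$ and
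\[
|\tau'|=\frac{\ell}{\xi}\,\frac{|U'|}{s[\xi,|U|]} .
\]
For $x\in O$, equation (\ref{meet}) means that $a=\pm\tau(x)-x$ modulo $4\ell$. Integrating the number of solutions with respect to $a$ and using the area formula, we obtain
\begin{align*}
4\pi=2n\cdot4\ell&\leq\int_O\left(|\tau'-1|+|\tau'+1|\right)dx=2\int_O\max\{1,|\tau'|\}\,dx\\
&\leq2\max\Big\{1,\frac\ell\xi\Big\}\int\chi_\xi(|U|,|U'|)\,dx .
\end{align*}
As $2\pi/\ell=4n$, this is the assertion.
\end{proof}

We come to the inequality of Wirtinger type which is dual to (\ref{major}). Let $U\not\equiv0$ be a trigonometric polynomial of mean zero. For $b>0$ let $\mathcal C(b)$ be the set of connected components of $\{|U|>b\}$ in $\R/2\pi\Z$. These are arcs, and their number is bounded independently of $b$. Put
\[
\Omega(U)=\int_0^\infty\sum_{I\in\mathcal C(b)}\omega(|I|)\,db .
\]

\begin{lemma}\label{wirtinger}
Every generic trigonometric polynomial $U$ orthogonal to $\T$ satisfies
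\begin{equation}\label{dual}
\Omega(U)\leq\int N^*(U^{(m)})+\int N(f_{n,r}).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1 (Reduction to first order).} By Lemma \ref{family} (ii), for $0\leq k\leq m-1$ there is a loop $z_k$ with
\[
\phi_k\circ z_k=U^{(k)},\qquad\phi_{k+1}\circ z_k=U^{(k+1)} .
\]
Along $z_{m-1}$ we have $N'(\psi_m)=U^{(m)}$, so that
\[
A_{m-1}(z_{m-1})=\int\big[\psi_mU^{(m)}-N(\psi_m)\big]=\int N^*(U^{(m)}).
\]

Let $1\leq k\leq m-1$. Along $z_{k-1}$ the integrands of $A_{k-1}$ and $A_k$ differ by $\psi_k\,\big((U^{(k-1)})'-U^{(k)}\big)=0$. Next, $\phi_k\circ z_{k-1}=\phi_k\circ z_k$, and $z_k$ gives equality in Lemma \ref{loops} for $y=\phi_k$. Therefore
\[
A_{k-1}(z_{k-1})=A_k(z_{k-1})\leq A_k(z_k).
\]
Using the equality case once more, for $k=0$, we conclude that
\begin{equation}\label{first}
\int\Lambda(|U|,|U'|)\,dx=A_0(z_0)\leq\int N^*(U^{(m)}).
\end{equation}

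\textit{Step 2 (The first integral).} For $0\leq a\leq\xi$ let $\Phi(\xi,a)$ be the value of $\phi_0$ at $t=a$, and let $\Phi(\xi,a)=0$ for $a>\xi$. For $0<a<\xi$, Lemma \ref{family} (i) gives $\Phi_\xi=D\phi_0-\theta\phi_1>0$. Also $\Phi(\xi,a)\geq\phi_0(\xi,\frac12)$ if $\xi\geq2a$. So $\xi\mapsto\Phi(\xi,a)$ is an increasing diffeomorphism of $(a,\infty)$ onto $(0,\infty)$.

Let $\nu$ be the finite positive measure $-\eta''(a)\,da$ on $(0,\infty)$. Since $\omega$ is regular,
\begin{equation}\label{nu}
\eta'(t)=\nu((t,\infty)),\qquad\omega(t)=\int_0^\infty\min\{t,2a\}\,d\nu(a)\qquad(t\geq0).
\end{equation}
With $Y=X$, identity (\ref{identity}) reads $\partial_t\Ha_0=-\eta'(t)\,\partial_t\phi_0$ for $0\leq t\leq\xi$. We integrate it from $t$ to $\xi$. An integration by parts gives
\begin{equation}\label{integral}
\Ha_0[\xi,u]=e(\xi)-\int_0^\infty\big(u-\Phi(\xi,a)\big)_+\,d\nu(a).
\end{equation}
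By (\ref{PH}), $\rho_0[\xi,u]$ is the derivative of this expression in $\xi$. Thus
\[
\rho_0[\xi,u]=e'(\xi)+\kappa(\xi,u),\qquad
\kappa(\xi,u)=\int_0^\xi\mathbf 1_{\{\Phi(\xi,a)<u\}}\,\Phi_\xi(\xi,a)\,d\nu(a).
\]
The integral in (\ref{integral}) tends to $0$ as $\xi\to\infty$, by dominated convergence. Hence
\[
-\Ha_0[\xi_u,u]=-\int_0^{\xi_u}e'(\xi)\,d\xi+\int_{\xi_u}^\infty\kappa(\xi,u)\,d\xi .
\]
Now $\chi_\xi(u,v)$ equals $0$ for $\xi\leq\xi_u$ and $1+(v/s[\xi,u]-1)_+$ for $\xi>\xi_u$. Substituting in (\ref{lagr}), we obtain $\Lambda=\Lambda_1+\Lambda_2$, where
\[
\Lambda_1(u,v)=\int_0^\infty\big(\chi_\xi(u,v)-1\big)e'(\xi)\,d\xi,\qquad
\Lambda_2(u,v)=\int_0^\infty\chi_\xi(u,v)\,\kappa(\xi,u)\,d\xi .
\]

\textit{Step 3 (The term $\Lambda_1$).} The function $\chi_\xi(|U|,|U'|)-1$ is at least $-1$, and it is nonnegative once $M(\xi)>\|U\|_\infty$. We may thus exchange the integrations in $x$ and $\xi$. Since $e'\geq0$, Lemma \ref{cross} and (\ref{energy}) yield
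\begin{equation}\label{L1}
\int\Lambda_1(|U|,|U'|)\,dx\geq-\int_0^\ell(2\pi-4n\xi)\,e'(\xi)\,d\xi=-\int N(f_{n,r}).
\end{equation}

\textit{Step 4 (The term $\Lambda_2$).} For $a,b>0$ let $\xi(a,b)$ be the solution of $\Phi(\xi,a)=b$. By Tonelli's theorem and the substitution $b=\Phi(\xi,a)$,
\[
\int\Lambda_2(|U|,|U'|)\,dx=\int_0^\infty\!\!\int_0^\infty\sum_{I\in\mathcal C(b)}\int_I\chi_{\xi(a,b)}(|U|,|U'|)\,dx\,db\,d\nu(a).
\]
Fix $a$, $b$ and $I\in\mathcal C(b)$, and write $\xi=\xi(a,b)$. If $|U|<M(\xi)$ on $I$, the integral over $I$ is at least $|I|$. Otherwise $|U|$ travels within $I$ from $b$ to $M(\xi)$ and back to $b$. The integral is then at least
\[
2\int_b^{M(\xi)}\frac{du}{s[\xi,u]}=2a,
\]
because $\phi_0$ descends from $M(\xi)$ to $b$ as $t$ goes from $0$ to $a$. In both cases it is at least $\min\{|I|,2a\}$. By (\ref{nu}),
\[
\int\Lambda_2(|U|,|U'|)\,dx\geq\Omega(U).
\]
Together with (\ref{first}) and (\ref{L1}), this proves (\ref{dual}).
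\end{proof}

\begin{lemma}\label{lower}
Let $\delta$ be a $2\pi$-periodic function with Lipschitz constant at most $1$, such that
\begin{equation}\label{small}
\left|\{x\in[0,2\pi]:|\delta(x)|\leq\xi\}\right|\leq4n\xi\qquad\text{for }0<\xi<\ell .
\end{equation}
If $F\in C^r(\R)$ is $2\pi$-periodic and $F^{(r)}=\eta(\delta)$, then
\[
\int N(F)\geq\int N(f_{n,r}).
\]
\end{lemma}

\begin{proof}
By (\ref{small}) and Lemma \ref{family} (iv),
\[
\int e(|\delta|)=\int_0^\infty\left|\{x\in[0,2\pi]:|\delta(x)|>\xi\}\right|e'(\xi)\,d\xi\geq\int N(f_{n,r}).
\]
It is therefore enough to prove, without assuming (\ref{small}), that
\begin{equation}\label{kolm}
\int N(F)\geq\int e(|\delta|).
\end{equation}
For $r=0$ this is an identity, since then $e=N\circ\eta$. Let $r\geq1$.

\textit{Step 1 (Generic polynomials).} Suppose that $F$ is a generic trigonometric polynomial. The condition $|\delta'|\leq1$ means that
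\begin{equation}\label{slope}
|F^{(r+1)}|\leq\eta'\big(\eta^{-1}(F^{(r)})\big).
\end{equation}
Put $F_j=(-1)^{m-j}F^{(m-j)}$, so that $F_{j+1}'=-F_j$. By Lemma \ref{family} (ii), for $2\leq k\leq m$ there is a loop $\zeta_k$ with
\[
\psi_k\circ\zeta_k=F_k,\qquad\psi_{k-1}\circ\zeta_k=F_{k-1}.
\]
We have $B_m(\zeta_m)=-\int N(F)$. For $1\leq k\leq m-1$,
\[
B_k(\zeta_{k+1})-B_{k+1}(\zeta_{k+1})=\int\big(F_{k+1}\cdot(\phi_k\circ\zeta_{k+1})\big)'\,dx=0 .
\]
For $2\leq k\leq m-1$, Lemma \ref{loops} with $y=\psi_k$ gives $B_k(\zeta_{k+1})\leq B_k(\zeta_k)$. Indeed both loops have $w=F_k$, and $\zeta_k$ gives equality. It follows that
\[
-\int N(F)\leq B_1(\zeta_2).
\]

We apply Lemma \ref{loops} a last time, with $y=\psi_1$ and $w=F_1$. In this case $\xi_u=\eta^{-1}(u)$, $s[\xi,u]=\eta'(\xi_u)$ and $\Ha_0[\xi_u,u]=e(\xi_u)$. By (\ref{slope}) the integral in (\ref{lagr}) vanishes at $(u,v)=(|F_1|,|F_1'|)$. Hence $B_1(\zeta_2)\leq-\int e(|\delta|)$, which gives (\ref{kolm}).

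\textit{Step 2 (Approximation).} In general $F^{(r)}$ is Lipschitz and $|F^{(r+1)}|\leq\eta'(\delta)$ almost everywhere. The function $\eta'(\delta)$ is continuous and positive. Let $G_i$ be the Fej\'er means of $F$ and let $0<\lambda<1$. As $i\to\infty$ we have, uniformly,
\[
|\lambda G_i^{(r+1)}|\leq\lambda\eta'(\delta)+o(1),\qquad
\eta'\big(\eta^{-1}(\lambda G_i^{(r)})\big)\to\eta'\big(\eta^{-1}(\lambda F^{(r)})\big)\geq\eta'(\delta).
\]
So for large $i$ the polynomial $\lambda G_i$ satisfies (\ref{slope}) strictly, and so do its sufficiently small generic perturbations. Step 1 applies to these. Since $\delta=\eta^{-1}(F^{(r)})$, both sides of (\ref{kolm}) depend continuously on $F$ in $C^r$. We obtain (\ref{kolm}) by removing the perturbation, letting $i\to\infty$ and then $\lambda\to1$.
\end{proof}

It remains to assemble the lemmas and to remove the regularity assumptions.

\begin{proof}[Proof of Theorem \ref{main}]
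\textit{Step 1 (Regularization).} Let $N$ be even and convex with $N(0)=0$. It is a locally uniform limit of regular functions: convolve it with an even mollifier, subtract the value at $0$ and add $\varepsilon t^2$.

The class $W^rH^\omega$ and the function $f_{n,r}$ depend only on the restriction of $\omega$ to $[0,\pi]$. We may thus assume that $\omega$ is constant on $[2\pi,\infty)$. For $0<\varepsilon<1$ let $k_\varepsilon\geq0$ be smooth, of integral $1$ and supported in $(0,\varepsilon)$, and put
\[
\omega_\varepsilon(x)=(1-\varepsilon)\int_0^\varepsilon\left[\omega(x+t)-\omega(t)\right]k_\varepsilon(t)\,dt+\varepsilon\,\frac{\omega(2\pi)}{2\pi}\log(1+x).
\]
This is a regular concave modulus of continuity. On $[0,2\pi]$ we have $\omega_\varepsilon\leq\omega$, by concavity, and $\omega_\varepsilon\to\omega$ uniformly. In particular $W^rH^{\omega_\varepsilon}\subset W^rH^\omega$, and the functions $f_{n,r}$ associated with $\omega_\varepsilon$ converge uniformly to the one associated with $\omega$. Letting $\varepsilon\to0$ with $U$ fixed, we see that (\ref{dual}) holds for every concave $\omega$ and every regular $N$.

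\textit{Step 2 (Upper bound for one function $N$).} Let $N$ be regular, let $f\in W^rH^\omega$, and let $U$ be generic and orthogonal to $\T$. If $h\in W^0H^\omega$ is smooth, then
\[
\Big|\int hU'\Big|=\Big|\int h'U\Big|\leq\int_0^\infty\sum_{I\in\mathcal C(b)}\Big|\int_Ih'\Big|\,db\leq\Omega(U).
\]
By mollification, $|\int hU'|\leq\Omega(U)$ also holds for $h=f^{(r)}$. Integrating by parts and using (\ref{dual}), we get for $g=U^{(m)}$
\begin{equation}\label{young}
\int fg\leq\int N^*(g)+\int N(f_{n,r}).
\end{equation}
Every continuous periodic $g$ orthogonal to $\T$ is a uniform limit of such functions $U^{(m)}$ (take Fej\'er means and perturb them). So (\ref{young}) holds for all these $g$.

Let $T$ minimize $\int N(f-T)$ over $\T$. Then $g=N'(f-T)$ is orthogonal to $\T$, and
\[
\int N(f-T)=\int\left[(f-T)g-N^*(g)\right]=\int fg-\int N^*(g)\leq\int N(f_{n,r}).
\]

\textit{Step 3 (One polynomial for all $N$).} Fix $f$. For regular $N$ the function
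\[
\Gamma_N(T)=\int N(f-T)-\int N(f_{n,r})
\]
is convex and coercive on $\T$, and its minimum is nonpositive by Step 2. Let $N_1,\dots,N_k$ be regular. Their convex combinations are regular as well. By the minimax theorem, with $\lambda$ running over the standard simplex,
\[
\min_T\max_i\Gamma_{N_i}(T)=\max_\lambda\min_T\Gamma_{\sum\lambda_iN_i}(T)\leq0 .
\]
The compact sets $\{\Gamma_N\leq0\}$ thus have the finite intersection property, and so they have a common point $T$. By Step 1 this $T$ satisfies (\ref{major}) for every even convex $N$. Taking $N(t)=|t|^p$, and then letting $p\to\infty$, we obtain
\begin{equation}\label{upper}
E_n(W^rH^\omega)_p\leq\|f_{n,r}\|_p\qquad(1\leq p\leq\infty).
\end{equation}

\textit{Step 4 (A sphere of test functions).} The set
\[
\mathbb S=\Big\{\lambda\in\R^{2n+1}:\ \sum\lambda_i=0,\ \sum|\lambda_i|=2\pi\Big\}
\]
is the unit sphere of a normed space of dimension $2n$. Given $\lambda\in\mathbb S$, divide $[0,2\pi]$ into consecutive intervals of lengths $|\lambda_i|$. Let $q_\lambda$ be the continuous $2\pi$-periodic function with $q_\lambda(0)=0$ and with slope $\operatorname{sgn}\lambda_i$ on the $i$-th interval. Then $|q_\lambda|\leq\pi$. On the circle the number of sign changes of $q_\lambda'$ is even and at most $2n+1$, so $q_\lambda$ has at most $2n$ arcs of monotonicity. Therefore the functions
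\[
\delta_{\lambda,c}=\max\big\{-\ell,\ \min\{\ell,\ q_\lambda+c\}\big\},\qquad|c|\leq\pi+\ell,
\]
have Lipschitz constant at most $1$ and satisfy (\ref{small}).

The map $(\lambda,c)\mapsto\delta_{\lambda,c}$ is odd, and continuous for the uniform norm. For $c=\pm(\pi+\ell)$ its value is the constant $\pm\ell$, whatever $\lambda$ is. It thus defines an odd continuous map on the suspension of $\mathbb S$, which is the sphere $S^{2n}$.

\textit{Step 5 (Lower bound for $1\leq p<\infty$).} We show that
\begin{equation}\label{below}
d_{2n}(W^rH^\omega)_p\geq\|f_{n,r}\|_p .
\end{equation}
By Step 1 we may assume that $\omega$ is regular. The function $\eta'$ is even and nonincreasing on $[0,\infty)$, so
\[
|\eta(a)-\eta(b)|\leq2\eta(|a-b|/2)=\omega(|a-b|).
\]
Hence $\eta(\delta)\in W^0H^\omega$ for every $\delta=\delta_{\lambda,c}$.

Let $V\subset L_p$ be a subspace of dimension at most $2n$. If $1\notin V$, the deviation of the class from $V$ is infinite, because the class contains all constants. So we may assume that $V$ is spanned by $1,v_1,\dots,v_{2n-1}$. Let $N(t)=(t^2+\varepsilon^2)^{p/2}$ with $\varepsilon>0$. Its derivative is odd, continuous and strictly increasing. By Step 1, Lemma \ref{lower} holds for this $N$.

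To each $\delta=\delta_{\lambda,c}$ we associate a function $F_\delta\in W^rH^\omega$ and a number $\mu(\delta)$. If $r=0$, we take $F_\delta=\eta(\delta)$ and $\mu(\delta)=\int N'(F_\delta)$. If $r\geq1$, we let $\mu(\delta)$ be the mean value of $\eta(\delta)$, and we let $F_\delta$ be the unique periodic function with
\[
F_\delta^{(r)}=\eta(\delta)-\mu(\delta),\qquad\int N'(F_\delta)=0 .
\]
In both cases
\[
(\lambda,c)\longmapsto\Big(\mu(\delta),\ \int N'(F_\delta)v_1,\ \dots,\ \int N'(F_\delta)v_{2n-1}\Big)
\]
is an odd continuous map from $S^{2n}$ to $\R^{2n}$. By Borsuk's theorem it has a zero. The corresponding $F=F_\delta$ satisfies $F^{(r)}=\eta(\delta)$, and $N'(F)$ is orthogonal to $V$. By convexity and Lemma \ref{lower}, for every $v\in V$,
\[
\int N(F-v)\geq\int N(F)\geq\int N(f_{n,r})\geq\|f_{n,r}\|_p^p .
\]
Since $N(t)\leq(|t|+\varepsilon)^p$, it follows that $\|F-v\|_p\geq\|f_{n,r}\|_p-(2\pi)^{1/p}\varepsilon$. As $\varepsilon$ and $V$ are arbitrary, (\ref{below}) is proved.

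\textit{Step 6 (The case $p=\infty$ and conclusion).} A subspace of $L_\infty$ is a subspace of every $L_p$. Hence, for $p<\infty$,
\[
d_{2n}(W^rH^\omega)_\infty\geq(2\pi)^{-1/p}d_{2n}(W^rH^\omega)_p\geq(2\pi)^{-1/p}\|f_{n,r}\|_p .
\]
Letting $p\to\infty$ gives (\ref{below}) for $p=\infty$. Finally $\dim\T=2n-1$, so that $d_{2n}\leq d_{2n-1}\leq E_n$. Combined with (\ref{upper}) and (\ref{below}), this proves (\ref{values}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} N. I. Akhiezer and M. G. Krein, \emph{On the best approximation of differentiable periodic functions by trigonometric sums}, Dokl. Akad. Nauk SSSR \textbf{15} (1937), 107--112.

\bibitem{BT} A. P. Buslaev and V. M. Tikhomirov, \emph{Spectra of nonlinear differential equations and widths of Sobolev classes}, Mat. Sb. \textbf{181} (1990), 1587--1606; Math. USSR-Sb. \textbf{71} (1992), 427--446.

\bibitem{CD} G. Croce and B. Dacorogna, \emph{On a generalized Wirtinger inequality}, Discrete Contin. Dyn. Syst. \textbf{9} (2003), 1329--1341.

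\bibitem{DGS} B. Dacorogna, W. Gangbo and N. Sub\'{\i}a, \emph{Sur une g\'en\'eralisation de l'in\'egalit\'e de Wirtinger}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{9} (1992), 29--50.

\bibitem{Favard} J. Favard, \emph{Sur les meilleurs proc\'ed\'es d'approximation de certaines classes de fonctions par des polyn\^omes trigonom\'etriques}, Bull. Sci. Math. \textbf{61} (1937), 209--224, 243--256.

\bibitem{K61} N. P. Korneichuk, \emph{Best uniform approximation on some classes of continuous functions}, Dokl. Akad. Nauk SSSR \textbf{140} (1961), 748--751.

\bibitem{K71} N. P. Korneichuk, \emph{Extremal values of functionals and best approximation on classes of periodic functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 93--124.

\bibitem{K81} N. P. Korneichuk, \emph{Widths in $L_p$ of classes of continuous and of differentiable functions, and optimal methods of coding and recovering functions and their derivatives}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 266--290; Math. USSR-Izv. \textbf{18} (1982), 227--247.

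\bibitem{K91} N. P. Korneichuk, \emph{Exact Constants in Approximation Theory}, Cambridge University Press, Cambridge, 1991.

\bibitem{MR} V. P. Motornyi and V. I. Ruban, \emph{Diameters of some classes of differentiable periodic functions in the space $L$}, Mat. Zametki \textbf{17} (1975), 531--543.

\bibitem{Pinkus} A. Pinkus, \emph{$n$-Widths in Approximation Theory}, Springer, Berlin, 1985.

\bibitem{Ruban} V. I. Ruban, \emph{Even diameters of the classes $W^{(r)}H_\omega$ in the space $C_{2\pi}$}, Mat. Zametki \textbf{15} (1974), 387--392.

\end{thebibliography}

\end{document}
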